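\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\title[Linear isometries and little discs operads via configurations]{Comparing equivariant linear isometries and little discs operads via configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

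\begin{document}

\begin{abstract}
Let $G$ be a finite group. Aitken proved that the linear isometries operad and the infinite little discs operad of a $G$-universe $\cU$ are weakly equivalent exactly when $\cU\cong\R[G/N]^\infty$ for a normal subgroup $N$. We prove this theorem from the definitions and Maschke's theorem, with no use of transfer systems or indexing systems. Each direction comes down to one formula relating tuples of isometries to configurations of points in $\cU$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
A universe $\cU$ for a finite group $G$ determines two $G$-operads, the \textbf{linear isometries operad} $\cL(\cU)$ and the \textbf{infinite little discs operad} $\cD(\cU)$. After forgetting the $G$-action, both are $E_\infty$-operads, so they are equivalent \cite{May72}. Blumberg and Hill found that the equivariant comparison can fail \cite[Theorem 4.22]{BH15}, although it holds for $\cU=\R[G/N]^\infty$ with $N$ normal \cite[Theorem 4.21]{BH15}. Aitken completed the picture by showing that it holds for no other universe \cite[Theorem 2.2]{Ait26}.

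Aitken's proof first replaces the operads by their transfer systems, using the classification of $N_\infty$-operads and Blumberg and Hill's computation of admissible sets. For the `only if' direction, it constructs the minimal fibrant subgroup of a transfer system, an idea going back to \cite{BBR21}, shows that this subgroup is normal, and analyses it for each operad. For the `if' direction, it establishes a cycle of three inclusions of transfer systems, using the theorems that one system is saturated and the other is disc-like \cite{Rub21}.

\subsection*{Results of this paper}
We give a direct proof of both directions.

\begin{xxthm}[Theorem \ref{thm:main}]
For a finite group $G$ and a $G$-universe $\cU$, the following are equivalent.
\begin{enumerate}
\item The $G$-operads $\cL(\cU)$ and $\cD(\cU)$ are joined by a zig-zag of weak equivalences.
\item $\cU\cong\R[G/N]^\infty$ for some normal subgroup $N\unlhd G$.
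\end{enumerate}
\end{xxthm}

We take $N$ to be the kernel of the action on $\cU$, so that it is normal and acts trivially by definition. We then pass between isometries $f_i$ and points $x_i$ of $\cU$ by the formulae
\[
x_i=f_i(u) \qquad\text{and}\qquad f_i(w)=\varphi([x_i]\otimes w),
\]
where $u$ is a fixed unit vector and $\varphi$ is an embedding into $\R[G/N]^\infty$. These formulae respect every subgroup of $G\times\Sigma_n$, so no reduction to orbits $H/K$ is needed. None of the steps involving transfer systems listed above is used. The same formulae also give Aitken's result for two different universes, see Corollary \ref{cor:two}.

Several ingredients are due to others. The material of Section \ref{sec:operads} is standard, and is proved only to keep the paper self-contained. The relation between fixed points, configurations and embeddings of tensor products appears, in the language of admissible sets, in \cite[Theorems 4.18 and 4.19, Corollary 4.20]{BH15}. Obtaining $\R[G/N]$ from a trivial summand of $\cU$ is also a step in \cite[Lemma 2.1]{Ait26}; compare \cite[Corollary 5.5]{Rub21} for $N=\{e\}$. Our contribution is the direct route from these elementary ideas to the theorem.

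\subsection*{Notation and Conventions}
The group $G$ is finite, and spaces are compactly generated. A representation is a real inner product space of at most countable dimension on which $G$ acts by linear isometries. It is topologised as the colimit of its finite-dimensional subspaces. An \textbf{isometry} is a linear map preserving inner products, and an \textbf{embedding} is a $G$-equivariant isometry. We write $V^\infty=V\otimes\R^\infty$ for the sum of countably many copies of $V$. For a finite $G$-set $X$, the permutation representation $\R[X]$ has orthonormal basis $\{[x]\}_{x\in X}$.

\section{\texorpdfstring{$G$}{G}-operads and their fixed points}
\label{sec:operads}

\subsection{Universes and operads}
We recall the definitions, following \cite[\S 3]{BH15}.

\begin{definition}
A \textbf{$G$-universe} is a representation $\cU$ with $\cU^G\neq0$ which contains infinitely many copies of each of its finite-dimensional subrepresentations.
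\end{definition}

By Maschke's theorem, every representation is an orthogonal sum of irreducible ones. A universe is therefore isomorphic to $V^\infty$ for some finite-dimensional $V$. For $N\unlhd G$, every irreducible representation of $G/N$ occurs in $\R[G/N]$, which gives two further facts.
\begin{itemize}
\item[(R1)] A representation on which $N$ acts trivially embeds into $\R[G/N]^\infty$.
\item[(R2)] A universe on which $N$ acts trivially, and which contains $\R[G/N]$, is isomorphic to $\R[G/N]^\infty$.
\end{itemize}

\begin{definition}
A \textbf{$G$-operad} is an operad in $G$-spaces. A map $\cO\to\cP$ of $G$-operads is a \textbf{weak equivalence} if $\cO(n)^\Gamma\to\cP(n)^\Gamma$ is a weak homotopy equivalence for every $n\geq0$ and every $\Gamma\leq G\times\Sigma_n$. We write $\cO\simeq\cP$ if a zig-zag of such maps joins $\cO$ to $\cP$.
\end{definition}

\begin{definition}
Let $\cU$ be a $G$-universe.
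\begin{itemize}
\item $\cL(\cU)(n)$ is the space of isometries $\cU^{\oplus n}\to\cU$. We regard its points as tuples $(f_1,\dots,f_n)$ of isometries $\cU\to\cU$ with pairwise orthogonal images.
\item $\cD(\cU)(n)$ is the space of $n$-tuples of non-overlapping little discs $w\mapsto x_i+r_iw$ in the unit disc. We regard its points as tuples of pairs $(x_i,r_i)\in\cU\times(0,1]$ with $|x_i|+r_i\leq1$ and $|x_i-x_j|\geq r_i+r_j$ for $i\neq j$. It is topologised as a colimit over the finite-dimensional subrepresentations of $\cU$.
\end{itemize}
In both cases the operad structure is composition, $\Sigma_n$ permutes the entries, and $G$ acts by conjugation. Thus $g\cdot f=gfg^{-1}$ and $g\cdot(x,r)=(gx,r)$.
\end{definition}

\subsection{Fixed points}
Let $\Gamma\leq G\times\Sigma_n$. A tuple $(a_1,\dots,a_n)$ of isometries, discs or vectors is $\Gamma$-fixed precisely when
\begin{equation}
\label{eq:fixed}
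g\cdot a_i=a_{\sigma(i)}\qquad\text{for all }(g,\sigma)\in\Gamma\text{ and all }i.
\end{equation}
We call a $\Gamma$-fixed tuple of distinct vectors a \textbf{$\Gamma$-configuration}. The centres of a $\Gamma$-fixed tuple of little discs form a $\Gamma$-configuration. Conversely, we can scale any $\Gamma$-configuration into the open unit disc and give all of its points the same small radius. Hence
\begin{equation}
\label{eq:conf}
\cD(\cU)(n)^\Gamma\neq\emptyset\iff\cU\text{ contains a $\Gamma$-configuration.}
\end{equation}

The next lemma is part of the familiar statement that these are $N_\infty$-operads \cite[Corollary 3.14 and Lemma 3.15]{BH15}. Its proof is the classical argument with even and odd coordinates, compare \cite[Chapter II, \S 1]{LMS86}.

\begin{lemma}
\label{lem:contractible}
Each of the spaces $\cL(\cU)(n)^\Gamma$ and $\cD(\cU)(n)^\Gamma$ is empty or contractible.
\end{lemma}

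\begin{proof}
An embedding $\cU\to\cU$ acts on both spaces: we apply it to the values of the $f_i$, or to the centres $x_i$. Write $\cU=V\otimes\R^\infty$, and let $\alpha,\beta\colon\cU\to\cU$ be the embeddings induced by $e_k\mapsto e_{2k}$ and $e_k\mapsto e_{2k-1}$. For each $t\in[0,1]$, the vectors $(1-t)e_k+te_{2k}$, $k\geq1$, are linearly independent. The Gram--Schmidt process therefore gives a path of embeddings from the identity to $\alpha$.

If the space in question has a point $(f_i')$ or $(x_i',r_i')$, we deform the action of $\alpha$ to a constant map by
\begin{align*}
f_i&\longmapsto\sqrt{1-t}\,\alpha f_i+\sqrt t\,\beta f_i',\\
(x_i,r_i)&\longmapsto\bigl((1-t)\alpha x_i+t\beta x_i',\ (1-t)^2r_i+t^2r_i'\bigr).
\end{align*}
Both formulae preserve \eqref{eq:fixed}. Since $\alpha$ and $\beta$ have orthogonal images, the first gives isometries with orthogonal images. The second gives discs inside the unit disc, by the triangle inequality. For $i\neq j$, the distance $\delta$ between the new centres is at least $(1-t)(r_i+r_j)$ and at least $t(r_i'+r_j')$, again by orthogonality. So $\delta=(1-t)\delta+t\delta$ is at least the sum of the new radii.
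\end{proof}

We can now apply May's product trick \cite{May72}, as in \cite{BH15}.

\begin{proposition}
\label{prop:product}
Let each of $\cO$ and $\cP$ be a linear isometries or infinite little discs operad. Then $\cO\simeq\cP$ if and only if, for all $n$ and all $\Gamma\leq G\times\Sigma_n$, the spaces $\cO(n)^\Gamma$ and $\cP(n)^\Gamma$ are both empty or both non-empty.
\end{proposition}

\begin{proof}
An empty space is not weakly equivalent to a non-empty one, which proves `only if'. For `if', consider the projections $\cO\leftarrow\cO\times\cP\to\cP$. Fixed points commute with products, so by Lemma \ref{lem:contractible} the three spaces of $\Gamma$-fixed points are all empty or all contractible. Both projections are therefore weak equivalences.
\end{proof}

\section{Equivalences between the two operads}
\label{sec:main}

\begin{theorem}
\label{thm:main}
A $G$-universe $\cU$ satisfies $\cL(\cU)\simeq\cD(\cU)$ if and only if $\cU\cong\R[G/N]^\infty$ for some $N\unlhd G$.
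\end{theorem}

\begin{proof}
Fix a unit vector $u\in\cU^G$. If $(f_i)\in\cL(\cU)(n)^\Gamma$, then the vectors $f_i(u)$ are orthonormal. They form a $\Gamma$-configuration, because
\begin{equation}
\label{eq:evaluate}
gf_i(u)=gf_ig^{-1}(u)=f_{\sigma(i)}(u)\qquad\text{for }(g,\sigma)\in\Gamma.
\end{equation}

Suppose that $\cL(\cU)\simeq\cD(\cU)$, and let $N$ be the kernel of the action on $\cU=V^\infty$. If $v_1,\dots,v_d$ is a basis of $V$, then the vector $(v_1,\dots,v_d,0,\dots)\in\cU$ has stabiliser $N$. List its orbit as $x_1,\dots,x_n$, and define $\sigma_g\in\Sigma_n$ by $gx_i=x_{\sigma_g(i)}$. The orbit is a $\Gamma$-configuration for $\Gamma=\{(g,\sigma_g)\mid g\in G\}$. By \eqref{eq:conf} and Proposition \ref{prop:product}, there is a point $(f_i)\in\cL(\cU)(n)^\Gamma$. By \eqref{eq:evaluate}, $G$ permutes the orthonormal vectors $f_i(u)$ just as it permutes the $x_i$, so they span a copy of $\R[G/N]$. Now (R2) gives $\cU\cong\R[G/N]^\infty$.

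Conversely, suppose that $\cU\cong\R[G/N]^\infty$, and let $\Gamma\leq G\times\Sigma_n$ be arbitrary. We have seen that a point of $\cL(\cU)(n)^\Gamma$ gives a $\Gamma$-configuration. By \eqref{eq:conf} and Proposition \ref{prop:product}, it remains to turn a $\Gamma$-configuration $(x_i)$ into a point of $\cL(\cU)(n)^\Gamma$. Let $X\subset\cU$ be the union of the $G$-orbits of the $x_i$. Since $N$ acts trivially on $\R[X]\otimes\cU$, (R1) provides an embedding $\varphi\colon\R[X]\otimes\cU\to\cU$. Put
\begin{equation}
\label{eq:tensor}
f_i(w)=\varphi([x_i]\otimes w).
\end{equation}
These isometries have orthogonal images, as the $x_i$ are distinct. For $(g,\sigma)\in\Gamma$ we have $gf_ig^{-1}(w)=\varphi([gx_i]\otimes w)=f_{\sigma(i)}(w)$, so $(f_i)\in\cL(\cU)(n)^\Gamma$.
\end{proof}

\begin{remark}
The `only if' argument takes place in a single arity. If $N$ is the kernel of the action on $\cU$ and $n=[G:N]$, then the existence of any $(G\times\Sigma_n)$-equivariant function $\cD(\cU)(n)\to\cL(\cU)(n)$ already forces $\cU\cong\R[G/N]^\infty$.
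\end{remark}

Aitken also treats two different universes, by classifying the transfer systems which are both saturated and disc-like \cite[Theorem 2.4 and Corollary 2.6]{Ait26}. The operadic conclusion follows from the two constructions above.

\begin{corollary}
\label{cor:two}
Let $\cU$ and $\cW$ be $G$-universes with $\cL(\cU)\simeq\cD(\cW)$. Let $N$ be the kernel of the action on $\cW$, and put $\cV=\R[G/N]^\infty$. Then there are embeddings $\cW\hookrightarrow\cV\hookrightarrow\cU$, and $\cL(\cU)\simeq\cL(\cV)\simeq\cD(\cV)\simeq\cD(\cW)$.
\end{corollary}

\begin{proof}
By (R1), $\cW$ embeds into $\cV$. Run the `only if' argument above with the orbit $(x_i)$ taken in $\cW$. The resulting isometries $f_i$ of $\cU$ define an embedding $\R[G/N]\otimes\cU\to\cU$ by $[x_i]\otimes w\mapsto f_i(w)$. As $\cU^\infty\cong\cU$, it follows that $\cV\otimes\cU$ embeds into $\cU$, and hence so does $\cV\cong\cV\otimes\R u$.

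By (R1), $\R[X]\otimes\cU$ now embeds into $\cU$ for every finite $G$-subset $X\subset\cV$. Formula \eqref{eq:tensor} therefore turns a $\Gamma$-configuration in $\cV$ into a point of $\cL(\cU)(n)^\Gamma$, and then $\cW$ contains a $\Gamma$-configuration by hypothesis. Conversely, a $\Gamma$-configuration in $\cW$ gives one in $\cV$. Thus $\cD(\cV)\simeq\cD(\cW)$ by \eqref{eq:conf} and Proposition \ref{prop:product}. Finally, $\cL(\cV)\simeq\cD(\cV)$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
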